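# A stable de Sitter vacuum with a small cosmological constant from many extra dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Lanczos-Lovelock gravity on the product of four-dimensional de Sitter space and an $n$-sphere, and derive the complete linear spectrum for arbitrary couplings, with or without an $n$-form flux. Without flux, no such solution is stable. With flux and one Lovelock term of order $(n-1)/2$, we construct exact solutions that are stable against all linear perturbations. They exist for every odd $n\ge13$ and every bare cosmological constant $\Lambda$ above a fixed threshold. When the flux is quantized, the smallest positive four-dimensional cosmological constant falls faster than exponentially with $n$. For unit couplings and any $75\le\Lambda\le10^3$ in Planck units, one flux and $n=57$ give $0<G_4\Lambda_4<10^{-125}$. Ten fluxes and $n=21$ give $0<G_4\Lambda_4<10^{-131}$ for at least 99% of the charges in a fixed range, with every massive mode above $10^7$ GeV. The flux integers must be chosen, but no coupling is tuned.

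## I. Introduction

Since Kaluza and Klein [1], extra dimensions have been used to give four-dimensional constants a geometric origin. The hardest constant to explain is the cosmological one [2]. Its observed value is $G_4\Lambda_4\approx3\times10^{-122}$, whereas the vacuum energy is expected to be Planckian.

Lanczos-Lovelock (LL) gravity [3] is the general metric theory with second-order field equations. Above four dimensions it contains higher powers of the curvature, which can hold a compact space at a fixed radius.

Müller-Hoissen [4] found compactifications of LL gravity on spheres, and Deruelle and Fariña-Busto [5] gave the cosmological equations for product spaces. Canfora, Giacomini, Troncoso and Willison [6] recovered General Relativity with a small cosmological constant for a special class of couplings. Chirkov and collaborators [7] found static extra spheres that are stable against homogeneous perturbations. De Felice and Larrouturou [8] found tensor ghosts in Gauss-Bonnet compactifications. Recently Ohashi [9] obtained Minkowski vacua in the cubic theory that are healthy at the level of the four-dimensional graviton and the size modulus.

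In Einstein gravity a sphere can be supported by a Freund-Rubin flux [10], and the spectrum is known [11–13]. Bousso, DeWolfe and Myers [11] showed that stable de Sitter solutions exist only for $n\le4$. Brown and Dahlen [12] found that products of spheres of dimension four or more are also unstable. Brown and Teitelboim [14] and Bousso and Polchinski [15] proposed to neutralize the vacuum energy with finely spaced fluxes. The use of a large internal volume, or of several fluxes, to refine the spacing is due to Ref. [15], where the internal geometry is held fixed. Brown, Dahlen and Masoumi [16] let a product of spheres adjust, and found by a counting argument that the vacua accumulate at $\Lambda_4=0$. Their typical Kaluza-Klein scale is close to the Hubble scale.

Our starting point is the proposal of Gao [17]. There the curvature of one sphere cancels a Planckian vacuum energy, and a single LL term of high order leaves a remainder of the observed size when $n\approx69$. Three points are left open. The cancellation is imposed by choosing the radius. The field equation along the sphere is set aside, although it requires a nearly Planckian pressure. Stability is not examined.

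Here we address all three. Section II derives the full spectrum and shows that matter is indispensable, because no choice of LL couplings gives a stable solution in vacuum. Section III keeps a three-term gravitational action, as in Ref. [17], and supplies the pressure with a quantized flux. We then prove stability, a mass gap and an explicit bound on $G_4\Lambda_4$. To our knowledge these are the first $dS_4\times S^n$ solutions with $n>4$ shown to be stable against all linear perturbations. We set $c$, $\hbar$ and the $(4+n)$-dimensional Newton constant to one, and use the mostly plus signature.

## II. The extra sphere: spectrum and instability

We take $n\ge3$ and the line element

$$ds^2=g_{\mu\nu}dx^\mu dx^\nu+b^2d\sigma_n^2 ,\tag{1}$$

where $g_{\mu\nu}$ is de Sitter space with $\Lambda_4=3H^2$. Indices $i,j,m$ refer to the sphere. Its volume is $V=\Omega_nb^n$, with $\Omega_n=2\pi^{(n+1)/2}/\Gamma(\frac{n+1}2)$. The action is

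$$S=\frac1{16\pi}\int d^{4+n}x\sqrt{-g}\Big(\sum_k\alpha_kL_k-|F|^2\Big),\qquad L_k=2^{-k}\delta^{A_1\cdots A_{2k}}_{B_1\cdots B_{2k}}R^{B_1B_2}{}_{A_1A_2}\cdots R^{B_{2k-1}B_{2k}}{}_{A_{2k-1}A_{2k}} .\tag{2}$$

Here $\alpha_0=-2\Lambda$, $F=dC$ is an $n$-form, and $|F|^2=F_{A\cdots}F^{A\cdots}/n!$. The metric equation is

$$\mathcal E^A{}_B\equiv\sum_k\alpha_k2^{-k}\delta^{AA_1\cdots A_{2k}}_{BB_1\cdots B_{2k}}R^{B_1B_2}{}_{A_1A_2}\cdots=|F|^2\delta^A_B-\frac{2}{(n-1)!}F^{A\cdots}F_{B\cdots}.\tag{3}$$

The form equation is solved by $F=f\,\mathrm{vol}$, where vol is the volume form of the sphere and $f$ is constant.

Write $(d)_j=d(d-1)\cdots(d-j+1)$. On a product of spaces with dimensions $d,d'$ and constant curvatures $H^2,b^{-2}$, the invariant $L_k$ equals

$$L_k(d,d')=\sum_j\binom kj(d)_{2j}\,(d')_{2k-2j}\,H^{2j}b^{2j-2k}.$$

The external and internal components of Eq. (3) are therefore

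$$\sum_k\alpha_kL_k(3,n)=f^2,\qquad\sum_k\alpha_kL_k(4,n-1)=-f^2 .\tag{4}$$

We define four numbers, all equal to one in Einstein gravity:

$$w_p=\sum_kk\,\alpha_kL_{k-1}(4-p,\;n-3+p),\qquad p=0,1,2,3.\tag{5}$$

Subtract the two equations (4), comparing each with $\sum_k\alpha_kL_k(3,n-1)$. The identity $(d)_{2j}-(d-1)_{2j}=2j(d-1)(d-2)_{2j-2}$ gives

$$f^2b^2=(n-1)w_1-3zw_2,\qquad z\equiv H^2b^2 .\tag{6}$$

For a fluid with internal pressure $p_{\rm int}$, the quantity $f^2$ in Eq. (6) is replaced by $8\pi(\rho+p_{\rm int})$. In Ref. [17] the LL term is a tiny correction and $b^2=n(n-1)/2$. That model thus needs $p_{\rm int}\simeq1/(4\pi n)$ in Planck units.

We now linearize $\mathcal E^A{}_B$. The background curvature is diagonal on coordinate two-planes of an adapted orthonormal frame. The unvaried curvature factors therefore contract to $L_{k-1}$ of the directions not used by the other three index pairs. Hence

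$$\delta\mathcal E^A{}_B=\frac12\sum_{C,D,E,F}w_p\,\delta^{ACD}_{BEF}\,\delta R^{EF}{}_{CD},$$

where $p$ counts the four-dimensional indices among $A,C,D$. Put

$$X^\mu{}_\nu=\delta R^{\mu\rho}{}_{\nu\rho},\quad Z^i{}_j=\delta R^{im}{}_{jm},\quad U^\mu{}_\nu=\delta R^{\mu i}{}_{\nu i},\quad U^i{}_j=\delta R^{\mu i}{}_{\mu j},$$

with traces $X,Z,U$. Then

$$\begin{aligned}
\delta\mathcal E^\mu{}_\nu&=w_3(X\delta^\mu_\nu-2X^\mu{}_\nu)+2w_2(U\delta^\mu_\nu-U^\mu{}_\nu)+w_1Z\delta^\mu_\nu,\\
\delta\mathcal E^i{}_j&=w_0(Z\delta^i_j-2Z^i{}_j)+2w_1(U\delta^i_j-U^i{}_j)+w_2X\delta^i_j,\\
\delta\mathcal E^\mu{}_i&=-2w_2\,\delta R^{\mu\nu}{}_{i\nu}-2w_1\,\delta R^{\mu j}{}_{ij}.
\end{aligned}\tag{7}$$

For the rest of this section lengths are measured in units of $b$, and a common positive factor is dropped from the quadratic Lagrangians. We expand in normalized harmonics of degree $\ell$, whose eigenvalues can be found in Refs. [12, 18]. We use the abbreviations

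$$\lambda=\ell(\ell+n-1),\quad r=\frac{(n-2)w_0}{w_1},\quad s=\frac{4(n-1)w_1}{3w_2},\quad\gamma=\frac{sw_3}{2w_2},\quad\epsilon=\frac{4z}s,\quad\eta=\epsilon\gamma=\frac{2zw_3}{w_2},\tag{8}$$

$$\bar\lambda=\lambda-n,\qquad\bar\gamma=n-\gamma,\qquad\bar\eta=n-\eta,\qquad\bar\epsilon=1-\epsilon .$$

Equation (6) becomes $f^2=(n-1)w_1\bar\epsilon$.

We call a solution *stable* if every propagating field has a strictly positive kinetic term and a non-negative squared mass, and every massive graviton obeys the Higuchi bound $M^2>2H^2$ [19].

Diffeomorphisms remove the longitudinal part of $\delta g_{\mu i}$, and all of $\delta g_{ij}$ except its trace and its transverse traceless part. Form gauge transformations remove the parts of $\delta C$ that are exact on the sphere. These conditions fix the gauge parameters algebraically, so they may be imposed in the action. Four sectors remain.

*Tensor harmonics.* Let $\delta g_{ij}=\tau Y_{ij}$, with $\ell\ge2$. Then $Z_{ij}=\frac12\lambda\tau Y_{ij}$ and $U_{ij}=-\frac12\Box\tau\,Y_{ij}$, while the right side of Eq. (3) is unchanged. Thus

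$$\mathcal L_T=\tfrac14\tau(w_1\Box-w_0\lambda)\tau .\tag{9}$$

*Vector harmonics.* Replace $dy^i$ by $dy^i+A_\mu Y^idx^\mu$ in the metric, with $Y^i$ transverse and $\ell\ge1$. In this coframe the two curvature contractions in the last line of Eq. (7) are $-\frac12\nabla^\nu(dA)_{\nu\mu}Y_i$ and $\frac12\bar\lambda A_\mu Y_i$.

The accompanying form perturbation is $\delta C=fB\wedge\beta$, where $B$ is a four-dimensional one-form and $\beta$ is coexact with $d\beta=-\iota_Y\mathrm{vol}$. The squared norm of $\beta$ is $1/\kappa$, with $\kappa=(\ell+1)(\ell+n-2)$. In the same coframe, $F/f=\mathrm{vol}+(B-A)\wedge\iota_Y\mathrm{vol}+dB\wedge\beta$. Hence

$$\mathcal L_V=-\frac{w_2}2|dA|^2-\frac{f^2}\kappa|dB|^2-\frac{w_1\bar\lambda}2A^2-f^2(A-B)^2 .\tag{10}$$

*Free form modes.* Components of $\delta C$ with $j\ge2$ four-dimensional indices do not mix with the metric. For $n\ge6$ they are ordinary massive $j$-forms, with

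$$m^2=(\ell+j)(\ell+n-1-j)\ge n,\qquad \ell\ge1 .\tag{11}$$

*Scalar harmonics.* Let $\delta g_{\mu\nu}=h_{\mu\nu}Y$, $\delta g_{ij}=2\phi\,g_{ij}Y$ and $\delta C=f\chi\,\iota_{\nabla Y}\mathrm{vol}$. Then $X^\mu{}_\nu$ is the variation of the four-dimensional mixed Ricci tensor, and

$$U^\mu{}_\nu=\tfrac\lambda2h^\mu{}_\nu-n\nabla^\mu\nabla_\nu\phi,\qquad Z=2(n-1)\bar\lambda\phi,\qquad\delta|F|^2=-2f^2\sigma,\qquad\sigma\equiv\lambda\chi+n\phi .$$

The terms of the action containing $\chi$ are $f^2\lambda\chi(\Box\chi-\lambda\chi+h-2n\phi)$. The others follow from the first line of Eq. (7) and the trace of the second. Using Eq. (6), we obtain

$$\begin{aligned}
\mathcal L_S={}&\tfrac14h^{\mu\nu}\big[w_3(Xg_{\mu\nu}-2X_{\mu\nu})+w_2\lambda(hg_{\mu\nu}-h_{\mu\nu})\big]+\tfrac12h^{\mu\nu}J_{\mu\nu}\\
&+(n-1)w_1\big[-n\phi\Box\phi+r\bar\lambda\phi^2+\bar\epsilon(\lambda\chi\Box\chi-\sigma^2)\big],
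\end{aligned}\tag{12}$$

where

$$J_{\mu\nu}=2nw_2\mathcal D_{\mu\nu}\phi+2(n-1)w_1\lambda u\,g_{\mu\nu},\qquad u=\phi+\bar\epsilon\chi,\qquad\mathcal D_{\mu\nu}=\nabla_\mu\nabla_\nu-g_{\mu\nu}(\Box+3z).$$

The first term of Eq. (12) is $w_3$ times the Fierz-Pauli Lagrangian. The graviton masses and, in the original units, the four-dimensional Newton constant are thus

$$M_\ell^2=\frac{\lambda w_2}{w_3},\qquad G_4=\frac1{w_3V}.\tag{13}$$

To remove the mixing we shift $h_{\mu\nu}$ by $\hat h_{\mu\nu}=2\omega g_{\mu\nu}+2\nabla_\mu\nabla_\nu\theta$. On $\hat h$, the first square bracket of Eq. (12) equals

$$\mathcal D_{\mu\nu}(4w_3\omega-2w_2\lambda\theta)+6w_2\lambda(\omega-z\theta)g_{\mu\nu}.$$

For $\ell\ge1$ this cancels $J_{\mu\nu}$ if

$$\theta=\frac{n\phi-\gamma u}{\lambda-\eta},\qquad\omega=z\theta-\frac s4u .$$

The graviton then decouples, and the scalars acquire the term $\frac14\hat h^{\mu\nu}J_{\mu\nu}$. Since $\nabla^\mu\mathcal D_{\mu\nu}=0$, this term is

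$$(n-1)w_1\big[nu(\Box+4z)\phi+(\lambda u-n\epsilon\phi)(\Box+4z)\theta-s\lambda u^2\big].$$

The Lagrangian for $\Phi=(\phi,\chi)$ is therefore $(n-1)w_1\,\Phi^T[\mathcal K(\Box+4z)-\mathcal W]\Phi$. As quadratic forms, the two matrices are

$$\mathcal K=nu\phi+(\lambda u-n\epsilon\phi)\theta-n\phi^2+\bar\epsilon\lambda\chi^2,\qquad
\mathcal W=s\lambda u^2-r\bar\lambda\phi^2+\bar\epsilon\sigma^2+s\epsilon(\bar\epsilon\lambda\chi^2-n\phi^2).$$

Set $v=\phi+\chi$, so that $n\phi-\gamma u=\bar\gamma v-\bar\eta\chi$. Completing squares gives

$$\mathcal K=\bar\epsilon\Big(\frac{n\bar\gamma}{\bar\eta}v^2+\bar\lambda\chi^2\Big)+\frac{\epsilon\bar\lambda\,(\bar\gamma v-\bar\eta\chi)^2}{\bar\eta(\bar\lambda+\bar\eta)},\tag{14}$$

$$\mathcal W=\bar\epsilon\,(s\lambda v^2+\sigma^2)-(r-s\epsilon)\bar\lambda\phi^2 .\tag{15}$$

For $\ell\ge2$ the two values of $m^2+4z$ are the eigenvalues of $\mathcal K^{-1}\mathcal W$.

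For $\ell=1$ we have $\bar\lambda=0$ and $\sigma=nv$. Only $v$ survives, as the residual conformal diffeomorphisms require, and

$$m_1^2+4z=(s+n)\bar\eta/\bar\gamma .\tag{16}$$

For $\ell=0$ the field $\chi$ is absent, and we take $\theta=0$ and $\omega=-nw_2\phi/(2w_3)$. The radion $\phi$ then has kinetic coefficient $n(n-1)w_1\bar\gamma/\gamma$, and

$$m_0^2+4z=\frac\gamma{\bar\gamma}\,(r+n\bar\epsilon-4z).\tag{17}$$

This completes the spectrum. As a check, put $w_p=1$, so that $2\Lambda=(n-1)^2+9z$. Equations (14) and (15) give $m^2=\lambda+\mathcal A\pm\sqrt{\mathcal A^2+4\lambda\mathcal B}$, with $\mathcal A=\frac{4\Lambda}{n+2}-9z$ and $\mathcal B=\frac{6\Lambda}{n+2}-9z$. This is Eq. (4.8) of Ref. [11], continued to de Sitter space.

Consider now a solution with $H>0$ and no flux. Healthy gravitons require $w_3>0$ and $M_1^2>2z$, that is, $0<\eta<n$. Then $w_2>0$, and Eq. (6) gives $w_1>0$ and $\epsilon=1$. Hence $\gamma=\eta$, $s=4z$, and $\chi$ drops out. Equations (14), (15) and (17) reduce to

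$$m_0^2+4z=\frac{\eta}{\bar\eta}(r-4z),\qquad m_\ell^2+4z=-\frac{\lambda-\eta}{\bar\eta}(r-4z)\quad(\ell\ge2).$$

Since $\lambda/\eta=M_\ell^2/2H^2$, the couplings can be eliminated:

$$m_\ell^2+4H^2=-\Big(\frac{M_\ell^2}{2H^2}-1\Big)\big(m_0^2+4H^2\big),\qquad\ell\ge2 .\tag{18}$$

If the radion is not a tachyon, every one of these scalars is. We conclude that *LL gravity without matter has no stable $dS_4\times S^n$ solution, for any $n\ge3$ and any couplings.* This covers the spherical solutions of Ref. [7] and de Sitter deformations of the spherical vacua of Refs. [6, 9]. A heavier radion only makes the instability faster.

With flux, the spectrum tells us which LL term is needed. Suppose that $\alpha_1>0$ and $\alpha_k\ge0$ for $k\ge2$, and let $z=0$. Denote by $\langle\cdot\rangle$ the average over $k\le n/2$, weighted by the contribution of $L_k$ to $w_1$. Equation (5) and Jensen's inequality give

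$$r=\langle n-2k\rangle,\qquad\frac1s\ge\frac34\Big\langle\frac1{n-2k+1}\Big\rangle\ge\frac3{4(r+1)} .$$

Because $\sigma=\lambda v-\bar\lambda\phi$, the necessary condition $\det\mathcal W\ge0$ reads $\bar\lambda\ge r(1+\lambda/s)$. At $\ell=2$ it implies

$$n+2\ge r+\frac{3(n+1)}2\,\frac r{r+1},$$

which fails for $r\ge2$. Thus, *for non-negative couplings, stability in the limit $H\to0$ requires an LL term of order $\lfloor n/2\rfloor$.*

## III. The bare and effective cosmological constants: stabilization and quantization

Accordingly, let $n\ge13$ be odd, put $N=(n-1)/2$, and take

$$S=\frac1{16\pi}\int d^{4+n}x\sqrt{-g}\Big(-2\Lambda+R+l_*^{\,2N-2}L_N-\sum_I|F_I|^2\Big),\qquad\Lambda l_*^2\ge75 .\tag{19}$$

The length $l_*$ is arbitrary, and the inequality is the only condition on $\Lambda$. We allow one or more $n$-forms, quantized as $\int F_I=q_IP_I$ with integers $P_I$.

A constant rotation among the $F_I$ puts the whole background flux in one form. Section II then applies with

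$$f^2=\frac Q{V^2},\qquad Q=\sum_Iq_I^2P_I^2 .\tag{20}$$

The other forms decouple at linear order. Their masses are given by Eq. (11), now with $j\ge0$.

We first solve the background equations. Define $t=N(n-3)!\,(l_*/b)^{n-3}$. Equation (5) gives

$$w_p=1+t\binom{n-3+p}pe_p,\tag{21}$$

$$e_0=1+3(n-3)z+\tfrac{(n-3)(n-5)}8z^2,\qquad e_1=1+\tfrac{n-3}2z,\qquad e_2=1+\tfrac{n-3}{12}z,\qquad e_3=1 .$$

The first equation in (4) is $2\Lambda b^2=n(n-1)+2n(n-2)t+6zw_3-f^2b^2$. Combining it with Eq. (6), the full field equations become

$$2\Lambda b^2=(n-1)^2+9z+(n-2)\,t\Big[n+1+(n-1)\Big(\tfrac{n+6}2z+\tfrac{n-3}8z^2\Big)\Big],\tag{22}$$

$$f^2b^2=n-1-3z+(n-1)(n-2)\,t\Big[1+\tfrac{n-6}2z-\tfrac{n-3}8z^2\Big].\tag{23}$$

We work on the interval $0\le z\le z_*\equiv10^{-3}/n$, where the right side of Eq. (23) is positive. After division by $b^2$, the right side of Eq. (22) decreases from $\infty$ to $0$ as $b$ grows, and it increases with $z$. Hence Eq. (22) has exactly one solution $b(z)$, which is smooth and increasing. The radius is thus fixed by the field equations.

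Let $b_*$ be the radius at which $t=10$. Stirling's lower bound gives

$$b_*^{\,n-3}=\frac{(n-1)(n-3)!}{20}\,l_*^{\,n-3}\ge\Big(\frac{(n-3)l_*}e\Big)^{n-3}.$$

At $b=b_*$ the left side of Eq. (22) is therefore at least $150(n-3)^2/e^2>12n^2$. The right side is less than $n^2+10.01n^2$. It follows that $b(z)<b_*$, so that

$$t>10\quad\text{for }0\le z\le z_* .\tag{24}$$

Next we prove stability, again measuring masses in units of $1/b$. On our interval $1\le e_2\le e_1\le e_0\le1.004$, and all $w_p$ are positive. Equations (21) and (24) give

$$1\le r\le e_0+\frac1t\le1.11,\qquad\frac83\le s\le\frac83\Big(e_1+\frac1{(n-2)t}\Big)\le3,\qquad1\le\frac{w_3}{w_2}\le\frac n3 .\tag{25}$$

Consequently $\frac43\le\gamma\le\frac n2$ and $0<\bar\gamma\le\bar\eta\le n$, while $\epsilon$ and $4z$ are below $10^{-3}$. All the kinetic terms of Section II are then positive. The masses are bounded as follows.

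- The massive gravitons have $M_\ell^2\ge nw_2/w_3\ge3$, far above the Higuchi value $2z$.
- The tensor harmonics have $m^2=\lambda r/(n-2)>2$.
- The $\ell=1$ vectors are the massless $SO(n+1)$ gauge fields, with $A=B$, and partners with $m^2=\kappa+2f^2/w_2>1$.
- For vectors with $\ell\ge2$ we have $\bar\lambda\ge n+2$, $w_2/w_1\le(n-1)/2$ and $f^2\le(n-1)w_1$. Equation (10) then gives
$$\frac1{m_+^2}+\frac1{m_-^2}=\frac{w_2}{w_1\bar\lambda}+\frac{2f^2}{\kappa w_1\bar\lambda}+\frac1\kappa<\frac12+\frac3\kappa<1 .$$
- The $\ell=0$ and $\ell=1$ scalars have $m_0^2\ge\frac43\bar\epsilon-4z>1$ and $m_1^2>n$, by Eqs. (17) and (16).

There remain the scalars with $\ell\ge2$, which are responsible for the instability in Einstein gravity. Put $\Sigma=s\lambda v^2+\sigma^2$, and note that $\bar\lambda\phi=\lambda v-\sigma$ and $\bar\lambda\chi=\sigma-nv$. The Cauchy-Schwarz inequality, with $s\ge8/3$ and $\lambda\ge2(n+1)$, gives

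$$\bar\lambda\phi^2\le\frac{1+\lambda/s}{\bar\lambda}\,\Sigma\le\frac{3n+7}{4(n+2)}\,\Sigma\le0.77\,\Sigma,$$

$$nv^2+\bar\lambda\chi^2\le\Big[\frac n{s\lambda}+\frac1{\bar\lambda}\Big(1+\frac{n^2}{s\lambda}\Big)\Big]\Sigma=\frac{1+n/s}{\bar\lambda}\,\Sigma\le0.4\,\Sigma .$$

Since $r\le s$, we have $r-s\epsilon\le r\bar\epsilon$. Equation (15) then yields

$$\mathcal W\ge\bar\epsilon\,(\Sigma-r\bar\lambda\phi^2)\ge0.14\,\bar\epsilon\,\Sigma .$$

By Cauchy-Schwarz once more, the last term of Eq. (14) is at most

$$\epsilon\;\frac{\bar\gamma\bar\lambda/n+\bar\eta}{\bar\lambda+\bar\eta}\,\Big(\frac{n\bar\gamma}{\bar\eta}v^2+\bar\lambda\chi^2\Big).$$

The fraction in front does not exceed one, so $\mathcal K\le nv^2+\bar\lambda\chi^2\le0.4\,\Sigma$. Therefore $m^2\ge0.35\,\bar\epsilon-4z>1/3$ for every $\ell\ge2$.

The whole branch is thus stable. Apart from the graviton and the $SO(n+1)$ gauge fields, every mode satisfies

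$$m^2>\frac1{3b^2}.\tag{26}$$

We now return to Planck units and ask how close to $z=0$ a quantized flux can bring the solution. By Eq. (23), $Q=f^2V^2$ is a sum of positive multiples of $b^{2n-2}$ and $b^{n+1}$. Since $b(z)$ increases,

$$\frac{d\ln Q}{dz}\ge\frac{\partial\ln(f^2b^2)}{\partial z}\Big|_b\ge\frac{(n-6)/2-0.003}{1.01}\ge\frac n4 .\tag{27}$$

Let $Q_0$ be the value of $Q$ at $z=0$. Every $Q$ with $0<\ln(Q/Q_0)\le1/4000$ then belongs to exactly one solution on the branch, and this solution has

$$0<H^2b^2\le\frac4n\ln\frac Q{Q_0}.\tag{28}$$

The number of dimensions enters through the size of $Q_0$. Let $q$ be a reference charge, and define

$$\mathcal N=\frac{\Omega_n\,(n+1)!\;l_*^{\,n-3}}{4\Lambda q}.\tag{29}$$

Equation (22) gives $2\Lambda b^2\ge(n-2)(n+1)t$, which is the same as $\Omega_nb^{n-1}\ge q\mathcal N/n$. Equations (21)–(24) also give $fb\ge n$, $b^2\ge4n^2/\Lambda$ and $w_3\ge n^3$. Hence

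$$Q_0\ge q^2\mathcal N^2,\qquad\frac{G_4}{b^2}=\frac1{w_3b^3\,\Omega_nb^{n-1}}\le\frac{\Lambda^{3/2}}{8n^5q\mathcal N}.\tag{30}$$

We assume $\mathcal N\ge8000$, so that the fluxes chosen below lie in the range of Eq. (28).

With one form of charge $q$, take $P=\lfloor\sqrt{Q_0}/q\rfloor+1$. Then $0<\ln(Q/Q_0)\le2/\mathcal N$.

With more forms we can do better. Take four forms of charge $q$, and $J\ge2$ further forms with $q_I^2=x_Iq^2$ and $x\in[1,2]^J$. Let $P_*=\lfloor\mathcal N/\sqrt{2J}\rfloor\ge1$. For the latter forms set $P_1=1$ and let $P_2,\dots,P_J$ range from $1$ to $P_*$. This produces $P_*^{J-1}$ sums $\sum_Ix_IP_I^2$, none of which exceeds $Q_0/q^2$.

Any two of the integer vectors $(1,P_2^2,\dots,P_J^2)$ are linearly independent. For uniformly distributed $x$, every nontrivial joint Fourier coefficient of the two corresponding sums therefore vanishes. Modulo one, the sums are thus uniform and pairwise independent.

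Consider the interval $(Q_0/q^2,\;Q_0/q^2+100P_*^{1-J}]$ modulo one. If its length is at least one, it contains every sum. Otherwise the number of sums in it has mean $100$ and variance at most $100$. By Chebyshev's inequality it is then empty for at most 1% of the $x$.

For all other $x$, adding a positive integer to one of the sums brings it into the interval itself. By Lagrange's four-square theorem, the first four forms can supply this integer. Hence $0<\ln(Q/Q_0)\le100\,\mathcal N^{-2}P_*^{1-J}$.

Inserting these estimates in Eqs. (28) and (30), we reach the main result.

*Let $n\ge13$ be odd, $\Lambda l_*^2\ge75$ and $\mathcal N\ge8000$. With one quantized flux, the theory (19) has an exact, stable $dS_4\times S^n$ solution with the mass gap (26) and*

$$0<H^2b^2\le\frac8{n\mathcal N},\qquad0<G_4\Lambda_4\le\frac{3\Lambda^{3/2}}{n^6q\,\mathcal N^2}.\tag{31}$$

*With the $4+J$ fluxes above, for each such $\Lambda$ and at least 99% of the $x\in[1,2]^J$, it has such a solution with*

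$$0<G_4\Lambda_4\le\frac{150\,\Lambda^{3/2}}{n^6q\,\mathcal N^3P_*^{J-1}}.\tag{32}$$

To see the size of these bounds, put $l_*=q=1$. Then $\mathcal N$ grows as $(2\pi n/e)^{n/2}$, and the bound (31) on $G_4\Lambda_4$ falls as $(e/2\pi n)^n$, up to powers of $n$. For any $75\le\Lambda\le10^3$, which is a vacuum energy of about 3 to 40 Planck densities, we find:

| $n$ | $N$ | Number of fluxes | $\mathcal N$ exceeds | $G_4\Lambda_4$ is below |
|---|---|---|---|---|
| 69 | 34 | 1 | $5\times10^{75}$ | $10^{-157}$ |
| 57 | 28 | 1 | $10^{60}$ | $10^{-125}$ |
| 21 | 10 | 10 | $4\times10^{16}$ | $10^{-131}$ |

The same arguments can be started from any other $Q$ inside the branch, instead of $Q_0$. The allowed values of $H^2b^2$ are therefore just as finely spaced there, and the observed value can be matched as well as undercut.

The examples with one flux give the right ratio $G_4\Lambda_4$, but they are not realistic. If $G_4$ is identified with Newton's constant, Eq. (30) makes $b$ larger than a millimetre.

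The last example avoids this difficulty. There $b<b_*=(18!)^{1/18}<7.6$. The quantity $b^2/G_4=w_3\Omega_{21}b^{23}$ increases with $b$, and $w_3=13301$ at $b_*$. Hence $b^2/G_4<4\times10^{23}$. With $G_4^{-1/2}=1.22\times10^{19}$ GeV, Eq. (26) places every massive mode above $10^7$ GeV.

## IV. Conclusion and discussion

We have shown that one sphere of high dimension can absorb a Planckian vacuum energy and leave a cosmological constant no larger than the observed one. In contrast with Ref. [17], all the field equations hold, the radius follows from them, and the solution is stable against every linear perturbation. The number of extra dimensions drops from 69 to 57 with one flux, and to 21 with ten. Some matter is necessary, because Eq. (18) excludes stable vacuum solutions for all LL couplings.

Why does a term of order $N=(n-1)/2$ stabilize the sphere? In Eq. (15) the only negative term is proportional to $r$. A dominant LL term of order $k$ gives $r\simeq n-2k$. This equals $n-2$ in Einstein gravity, but only $1$ for $k=N$, and the positive terms then prevail.

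Why does a large $n$ make $\Lambda_4$ small? A sphere with a radius of order $n$ Planck lengths has a volume of order $n^{n/2}$, up to exponential factors. A Planckian flux density on it consists of a comparable number of quanta, so one quantum changes $H^2$ very little. This is the large-volume effect of Ref. [15], with the volume now determined and stabilized by the field equations.

The result has three limitations. First, it proves that a suitable vacuum exists, but does not explain why the Universe has those flux integers. That would require a selection mechanism, such as those of Refs. [14, 15]. Second, the stability is classical and linear, and we have not computed tunnelling rates. Third, the LL term is not a small correction. A shift of $\Lambda$ within the allowed range changes only the required flux, but large corrections of other forms to the action (19) would need a new analysis.

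## References

[1] T. Kaluza, Sitzungsber. Preuss. Akad. Wiss. Berlin, 966 (1921); O. Klein, Z. Phys. **37**, 895 (1926).

[2] S. Weinberg, Rev. Mod. Phys. **61**, 1 (1989).

[3] C. Lanczos, Ann. Math. **39**, 842 (1938); D. Lovelock, J. Math. Phys. **12**, 498 (1971).

[4] F. Müller-Hoissen, Phys. Lett. B **163**, 106 (1985); Class. Quantum Grav. **3**, 665 (1986).

[5] N. Deruelle and L. Fariña-Busto, Phys. Rev. D **41**, 3696 (1990).

[6] F. Canfora, A. Giacomini, R. Troncoso and S. Willison, arXiv:0812.4311.

[7] D. Chirkov, A. Giacomini, S. A. Pavluchenko and A. Toporensky, arXiv:2012.03517; D. Chirkov and A. Toporensky, arXiv:2301.07192.

[8] A. De Felice and F. Larrouturou, arXiv:2411.16983.

[9] K. Ohashi, arXiv:2601.09256.

[10] P. G. O. Freund and M. A. Rubin, Phys. Lett. B **97**, 233 (1980).

[11] R. Bousso, O. DeWolfe and R. C. Myers, arXiv:hep-th/0205080.

[12] A. R. Brown and A. Dahlen, Phys. Rev. D **90**, 044047 (2014), arXiv:1310.6360.

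[13] K. Hinterbichler, J. Levin and C. Zukowski, arXiv:1310.6353.

[14] J. D. Brown and C. Teitelboim, Phys. Lett. B **195**, 177 (1987).

[15] R. Bousso and J. Polchinski, JHEP **06**, 006 (2000), arXiv:hep-th/0004134.

[16] A. R. Brown, A. Dahlen and A. Masoumi, arXiv:1311.2586; Phys. Rev. D **90**, 045016 (2014), arXiv:1401.7321.

[17] C. Gao, arXiv:2406.03687.

[18] A. Ikeda and Y. Taniguchi, Osaka J. Math. **15**, 515 (1978).

[19] A. Higuchi, Nucl. Phys. B **282**, 397 (1987).
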